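\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}
\newcommand{\Db}{D^b_{\mathrm{coh}}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\dl}{\dim^{\mathrm{loc}}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\newcommand{\RG}{\mathbf{R}\Gamma}
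\newcommand{\cl}[1]{\overline{\{#1\}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\title[Krull dimension is a derived invariant]{Krull dimension is a derived invariant of Noetherian algebraic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Noetherian algebraic spaces with equivalent derived categories are shown to have the same Krull dimension, the same Cohen--Macaulay defect, and the same set of Bass series at closed points.
No base, properness, or kernel is needed.
In contrast, the derived category of any complex projective space embeds fully faithfully into that of a reduced projective threefold.
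\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Call Noetherian algebraic spaces $Y_1$ and $Y_2$ \textit{derived equivalent} if there is an exact equivalence $\mathcal{D}(Y_1)\to\mathcal{D}(Y_2)$, where $\mathcal{D}$ is any one of $\Perf$, $\Db$, or $\Dqc$.
The equivalence need not be linear over any base ring, nor come from a kernel or an enhancement.

\begin{question}\label{q:main}
Do derived equivalent Noetherian algebraic spaces have the same Krull dimension?
Does a fully faithful exact functor $\mathcal{D}(Y_1)\to\mathcal{D}(Y_2)$ force $\dim Y_1\leq\dim Y_2$?
\end{question}

We show that the first answer is yes.
For $\Perf$ and $\Db$ the second answer is no, even for integral transforms between reduced complex projective schemes.

\subsection{Background}

The dimension of a smooth projective variety is read off from the Serre functor, see e.g.\ \cite[Theorem 2.3]{Kaw02}.
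Singular projective partners were studied by Hern\'andez Ruip\'erez, L\'opez Mart\'in, and Sancho de Salas under Cohen--Macaulay hypotheses \cite[Theorem 4.4]{HLS09}.

The closest earlier result is due to Lank \cite{Lan26a}.
It concerns algebraic spaces which are proper over a field, and equivalences which are integral transforms.
In that setting Lank proves that Krull dimension, the set of depths at closed points, and the Cohen--Macaulay property are preserved, on each connected component.
A version for proper flat families is deduced fiber by fiber.

Those hypotheses enter the proof in three ways.
Properness provides Serre duality.
The kernel is used to follow the top degree of the dualizing complex through the equivalence.
Finite type over a field ensures that the dimension is the largest depth at a closed point.
The last statement is false for Noetherian schemes in general: the local ring $k[[s_0,\dots,s_d]]/s_0(s_0,\dots,s_d)$ has dimension $d$ and depth $0$.

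\subsection{Results}

The \textit{Bass series} of a Noetherian local ring $R$ with residue field $k$ is $\sum_i\dim_k\Ext^i_R(k,R)\,t^i$.
Its order is the depth of $R$, and it is a monomial exactly when $R$ is Gorenstein.
We write $\dl_x(X)$ and $\depth_x(X)$ for the dimension and depth of the local ring of $X$ at $x$.

\begin{theorem}\label{thm:main}
Let $Y_1$ and $Y_2$ be derived equivalent Noetherian algebraic spaces.
Then
\[
\dim Y_1=\dim Y_2,
\]
where the value $\infty$ is allowed.
In addition:
\begin{enumerate}
\item The sets of Bass series at closed points of $Y_1$ and of $Y_2$ coincide, and hence so do the sets of depths.
\item For each series $I$ in this set, the supremum of $\dl_x(Y_i)$ over the closed points $x$ with Bass series $I$ does not depend on $i$.
\item The Cohen--Macaulay defect $\sup\{\dl_x(Y_i)-\depth_x(Y_i):x\text{ closed}\}$ does not depend on $i$.
If one of the spaces is Cohen--Macaulay, or Gorenstein, then so is the other.
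\item The connected components of $Y_1$ and $Y_2$ are matched in derived equivalent pairs, so all of the above holds for each pair.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:equi}
Let $Y_1$ and $Y_2$ be derived equivalent algebraic spaces, each finitely presented over some field.
If one is Cohen--Macaulay and equidimensional, so is the other.
If both are reduced, the sets of dimensions of their irreducible components coincide.
\end{corollary}

Both statements are proved in \S\ref{sec:invariants}.
The next one shows that Theorem \ref{thm:main} has no counterpart for embeddings.

\begin{theorem}\label{thm:embedding}
For every $d\geq2$ there is a fully faithful integral transform
\[
\Db(\PP^d_\CC)\to\Perf(Y)\subseteq\Db(Y)
\]
with perfect kernel, where $Y$ may be chosen to be either
\begin{enumerate}
\item a reduced complex projective scheme of pure dimension $3$, or
\item a normal complex quasi-projective variety of dimension $4$ with complete intersection singularities.
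\end{enumerate}
For $d\geq3$ the dimension in (1) is optimal: there is no fully faithful exact $\CC$-linear functor $\Db(\PP^d_\CC)\to\Perf(Y)$ with $Y$ a proper $\CC$-scheme of dimension at most $2$.
\end{theorem}

\begin{proof}
Combine Lemma \ref{lem:beilinson} with Propositions \ref{prop:fourfold}, \ref{prop:threefold}, and \ref{prop:surface}.
\end{proof}

\subsection{Comparisons}

As far as we know, Theorem \ref{thm:main} is new already for singular quasi-projective varieties.
\begin{itemize}
\item It contains the assertions of \cite{Lan26a} on dimension, depth, and the Cohen--Macaulay property over a field, as well as those for total spaces of proper flat families.
Parts (1) and (2) and the equality of defects sharpen them in the proper case too.
\item For proper spaces over a field the Gorenstein property was known to be preserved, see the references in \cite[\S1.2]{Lan26a}.
The complete intersection property of proper schemes is treated in \cite{Lan26b}, and the dimension of proper Gorenstein schemes also in \cite[\S7]{Mat26}.
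\item Without properness, Goodbody \cite{Goo26} shows under mild hypotheses that being regular of finite dimension is a derived invariant.
That paper also recovers the dimension of such a scheme from a different category, built out of indecomposable injectives.
\item Fully faithful functors do give $\dim Y_1\leq\dim Y_2$ for smooth proper varieties, by Olander \cite{Ola21}.
Dutta, Lank, and Manali Rahul \cite{DLM25} extend this to integral transforms which preserve perfect complexes, between proper complex varieties with rational singularities.
By Theorem \ref{thm:embedding}, the inequality does not extend to arbitrary singularities.
Orlov \cite{Orl16} embeds any exceptional collection into a smooth projective variety, but the dimension of that variety grows with the collection.
\end{itemize}

Two points are left open.
We do not know whether equidimensionality alone is a derived invariant.
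Also, our projective threefold is reducible, and we do not construct an integral projective example.

\subsection{Methodology}

\subsubsection{Key step}

From \cite{Lan26a} we take the idea of testing against perfect complexes supported at a point and retaining only extreme cohomological degrees.
We replace Serre duality by a numerical identity.
For objects $A,B$ of a triangulated category $\cT$, let $\Hom^i(A,B)=\Hom(A,B[i])$ and
\[
\sigma(A,B)=\max\{i:\Hom^i(A,B)\neq0\}+\min\{i:\Hom^i(B,A)\neq0\}.
\]
This is defined when both sets are finite and nonempty.
If $P$ is perfect with support a closed point $x$, and $M$ is any perfect complex with $x\in\Supp(M)$, then
\begin{equation}\label{eq:key}
\sigma(P,M)=\sigma(M,P)=\depth_x(X).
\end{equation}
Given an equivalence, let $M$ correspond to a complex supported at a closed point $y$ of the other space.
The same number is then the depth at $y$.

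\subsubsection{Argument overview}

To reach the dimension we use the following notions.
The second is a variant of endofiniteness, cf.\ \cite{KR01}.

\begin{definition}\label{def:intrinsic}
Let $\Delta(\cT)$ be the set of integers $n$ for which some nonzero $P\in\cT$ satisfies $\sigma(P,M)=n$ for every $M$ such that $\sigma(P,M)$ is defined.
An object $M$ is \textbf{endoartinian} if $\Hom(G,M)$ is an Artinian $\End(M)$-module for all $G\in\cT$.
Let $\cT^{\mathrm{art}}$ be the thick subcategory generated by the endoartinian objects.
\end{definition}

For $\cT=\Perf(X)$ we prove in Theorem \ref{thm:formula} that
\begin{equation}\label{eq:formula}
\dim X=\sup\bigl(\Delta(\cT)\cup(1+\Delta(\cT/\cT^{\mathrm{art}}))\bigr).
\end{equation}
The reason is that any dimension which is missed by depths at closed points is detected at a nonclosed point with finite closure.
Weak approximation for valuations shows that no endoartinian object has such a point in its support.
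These points therefore become closed in the Verdier quotient, where \eqref{eq:key} applies again.

The examples of Theorem \ref{thm:embedding} start from a bundle of cones over an elliptic curve $E$, twisted by a nontorsion line bundle of degree zero.
This realizes Beilinson's algebra up to an error coming from $H^1(E,\cO_E)$.
In the projective case we cancel the error by gluing in $\PP^1$-bundles over a rational surface containing $E$.

\section{Preliminaries}

In \S\S2--6, $X$ is a Noetherian algebraic space in the sense of \cite{Sta}.
In particular it is quasi-separated, and $|X|$ is Noetherian and sober.
For a nonzero complex or graded group, $\sup$ and $\inf$ denote the extreme degrees of nonzero cohomology.
The dual of a perfect complex $M$ is $M^\vee$.

\subsection{Local rings}\label{sec:rings}

Let $U\to X$ be \'etale with $U$ an affine scheme.
The map $U\to|X|$ is open with finite fibers, generizations lift along it, and no fiber contains a nontrivial specialization \cite[Tags 03IL, 03K5]{Sta}.
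Thus $\dl_x(X)$ is the maximal length of a chain of generizations of $x$, and $\dim X$ is the supremum of these numbers.

Let $R_x$ be the henselian local ring of $X$ at $x$.
It is Noetherian, and has the same dimension, depth, and Bass series as $\cO_{U,u}$ for any $u$ over $x$.
Denote this Bass series by $I_x$, and the pullback of a complex $M$ to $R_x$ by $M_x$.
If $X$ is a scheme, one may use $\cO_{X,x}$ in place of $R_x$ throughout.

\subsection{Perfect complexes}

We use four known facts.
Here $Z\subseteq|X|$ is closed.
\begin{enumerate}
\item[(P1)] The compact objects of $\Dqc(X)$ are the perfect complexes.
The subcategory of objects supported on $Z$ is generated by a perfect complex with support $Z$ \cite[Tags 09M8, 0AEC]{Sta}.
\item[(P2)] The Verdier quotient of $\Perf(X)$ by the objects supported on $Z$ embeds fully faithfully into $\Perf(X\setminus Z)$.
This is \cite[Theorem 2.1]{Nee92} combined with (P1).
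\item[(P3)] A thick tensor ideal $\mathcal{I}\subseteq\Perf(X)$ contains every perfect complex whose support lies in $\bigcup_{M\in\mathcal{I}}\Supp(M)$.
See \cite[Theorem 1.1]{Hal16}, which extends \cite[Theorem 3.15]{Tho97}.
\item[(P4)] If $\cF$ is a coherent sheaf supported on $Z$ and $n\geq1$, there is a morphism $P\to\cF$ with cone in $D^{<-n}$, where $P$ is perfect and supported on $Z$ \cite[Tag 08HP]{Sta}.
\end{enumerate}

\begin{lemma}\label{lem:reduce}
If $Y_1$ and $Y_2$ are derived equivalent, there is an exact equivalence $\Perf(Y_1)\to\Perf(Y_2)$.
\end{lemma}

\begin{proof}
For $\Dqc$ use (P1).
For $\Db$ we check Orlov's criterion \cite{Orl06}: an object $M\in\Db(X)$ is perfect exactly when, for each $N\in\Db(X)$, we have $\Hom^i(M,N)=0$ for $i\gg0$.
The condition is necessary, because $X$ has finite cohomological dimension for quasi-coherent sheaves.
Conversely, let $N$ be the residue field $k$ of a closed point $x$.
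The condition then says that $M_x\Lo k$ is bounded, so $M$ is perfect near $x$.
An open set containing all closed points is all of $|X|$.
\end{proof}

\subsection{Localization}

From now on $S\subseteq|X|$ denotes a subset stable under generization, with the subspace topology.
Each nonempty closed subset of $S$ contains a closed point of $S$.
Put $\dim S=\sup_{x\in S}\dl_x(X)$ and
\[
\cP(S)=\Perf(X)/\{M:\Supp(M)\cap S=\varnothing\},\qquad
H^i(S,C)=\varinjlim_{V}H^i(V,C),
\]
where $V$ runs over the open subspaces containing $S$.
The subcategory by which we divide is the directed union of the corresponding subcategories for the $V$.
Hence (P2) gives
\begin{equation}\label{eq:hom}
\Hom^i_{\cP(S)}(M,N)=\varinjlim_V\Hom^i(M|_V,N|_V)=H^i(S,M^\vee\Lo N).
\end{equation}

\begin{lemma}\label{lem:stalk}
Let $C\in\Db(X)$, and suppose $\Supp(C)\cap S$ is a finite set $\{x_1,\dots,x_r\}$ of closed points of $S$.
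Then the natural map $H^i(S,C)\to\bigoplus_jH^i(C_{x_j})$ is bijective for all $i$.
\end{lemma}

\begin{proof}
By truncation triangles we may assume $C$ is a sheaf.
An irreducible component of $\Supp(C)$ which meets $S$ has its generic point in $S$, so it is some $\cl{x_j}$.
Two of these closures meet only outside $S$.
After shrinking $X$ around $S$ and passing to direct summands, we may therefore assume that $C$ is a coherent sheaf on a closed subspace $T$ with $|T|=\cl{x}$, where $x$ is closed in $S$.

Proper closed subsets of $|T|$ miss $S$, so the opens $V\supseteq S$ cut out all nonempty opens of $T$.
The affine schemes among these are cofinal, as $T$ has a dense open subscheme \cite[Tag 06NH]{Sta}.
Thus $H^i(S,C)=0$ for $i\neq0$, and $H^0(S,C)$ is the stalk of $C$ at the generic point of that subscheme.
This stalk is $C_x$, because Artinian local rings are henselian.
\end{proof}

\section{Local degrees}

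Let $R$ be a Noetherian local ring with residue field $k$.
For nonzero $A,B\in\Db(R)$, Nakayama's lemma applied to the top cohomology modules gives
\begin{equation}\label{eq:sup}
\sup(A\Lo B)=\sup A+\sup B.
\end{equation}
If $B$ has cohomology of finite length, then also
\begin{equation}\label{eq:inf}
\inf\Ext^*_R(A,B)=\inf B-\sup A.
\end{equation}
Indeed, the lowest group which can be nonzero is $\Hom_R(H^{\sup A}(A),H^{\inf B}(B))$.
Here the source surjects onto $k$, and the target contains $k$.

\begin{lemma}\label{lem:kunneth}
There are isomorphisms, natural in $N\in\Perf(R)$,
\[
\Ext^i_R(k,N)\cong\bigoplus_{p+q=i}\Ext^p_R(k,R)\otimes_k\Hom_k(\Ext^{-q}_R(N,k),k).
\]
\end{lemma}

\begin{proof}
As $N$ is perfect,
\[
\mathbf{R}\Hom_R(k,N)\cong\mathbf{R}\Hom_R(k,R)\Lo_RN\cong\mathbf{R}\Hom_R(k,R)\otimes_k(k\Lo_RN).
\]
The complex $k\Lo_RN$ is the $k$-dual of $\mathbf{R}\Hom_R(N,k)$.
Now take cohomology.
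\end{proof}

\begin{lemma}\label{lem:sigma}
Let $P,M\in\Perf(R)$ be nonzero, and suppose $P$ has cohomology of finite length.
Then $\sigma(P,M)$ and $\sigma(M,P)$ are defined, and both equal $\depth R$.
\end{lemma}

\begin{proof}
Compare the lowest degrees in Lemma \ref{lem:kunneth} for $N=P$.
By \eqref{eq:sup} and \eqref{eq:inf} we get $\inf P=\depth R-\sup P^\vee$, a case of the Auslander--Buchsbaum formula for complexes (cf.\ \cite{Fox79}).
Applying \eqref{eq:sup} and \eqref{eq:inf} once more,
\[
\sigma(P,M)=(\sup P^\vee+\sup M)+(\inf P-\sup M)=\depth R.
\]
Finally $\sigma(M,P)=\sigma(P^\vee,M^\vee)$, and $P^\vee$ has cohomology of finite length too.
\end{proof}

\section{Depth at closed points}

\begin{definition}
Let $x$ be a closed point of $S$.
A \textbf{test object at $x$} is a perfect complex $P$ with $\Supp(P)\cap S=\{x\}$.
\end{definition}

Test objects exist, by (P1) applied to $\cl{x}$.

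\begin{lemma}\label{lem:test}
Let $P$ be a test object at $x$, and let $M\in\cP(S)$.
Pullback to $R_x$ gives isomorphisms
\[
\Hom^*_{\cP(S)}(P,M)\cong\Ext^*_{R_x}(P_x,M_x),\qquad
\Hom^*_{\cP(S)}(M,P)\cong\Ext^*_{R_x}(M_x,P_x).
\]
These are $R_x$-modules of finite length.
Both vanish if $x\notin\Supp(M)$.
Otherwise both are nonzero, and $\sigma(P,M)=\sigma(M,P)=\depth_x(X)$.
\end{lemma}

\begin{proof}
The isomorphisms follow from \eqref{eq:hom} and Lemma \ref{lem:stalk}.
The proper generizations of $x$ lie in $S$, hence outside $\Supp(P)$.
So $P_x$ has cohomology of finite length, and Lemma \ref{lem:sigma} applies.
\end{proof}

\begin{corollary}\label{cor:delta}
$\Delta(\cP(S))=\{\depth_x(X):x\text{ closed in }S\}$.
\end{corollary}

\begin{proof}
A test object at $x$ shows that $\depth_x(X)\in\Delta(\cP(S))$.
Conversely, let $P$ and $n$ be as in Definition \ref{def:intrinsic}.
Since $P\neq0$ in $\cP(S)$, its support contains a closed point $x$ of $S$.
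For a test object $M$ at $x$ we get $n=\sigma(P,M)=\depth_x(X)$.
\end{proof}

For the rest of this section, fix an exact equivalence $F\colon\Perf(Y_1)\to\Perf(Y_2)$, and take $S$ to be the whole space on each side.
Let $P$ and $Q$ be test objects at closed points $x\in|Y_1|$ and $y\in|Y_2|$.
By Lemma \ref{lem:test},
\[
y\in\Supp(FP)\iff\Hom^*(FP,Q)\neq0\iff x\in\Supp(F^{-1}Q).
\]
This condition therefore depends on neither $P$ nor $Q$.
When it holds, we say that $x$ and $y$ are \textbf{linked}.
Since $FP$ and $F^{-1}Q$ are nonzero, each closed point of either space is linked to a closed point of the other.

\begin{theorem}\label{thm:bass}
If $x$ and $y$ are linked, then $I_x=I_y$.
\end{theorem}

\begin{proof}
Let $k$ and $k'$ be the residue fields at $x$ and $y$.
For $n\geq1$, use (P4) to choose test objects $P_n$ at $x$ and $Q'_n$ at $y$, with morphisms $P_n\to k$ and $Q'_n\to k'$ whose cones lie in $D^{<-n}$.
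Both have top cohomology in degree $0$.
Put $Q_n=(Q_n')^\vee$.
Computing on $Y_1$ and on $Y_2$, by Lemma \ref{lem:test} and \eqref{eq:sup},
\[
\sup\,(F^{-1}Q_n)_x^\vee=\sup\Hom^*(Q_n,FP_m)=\sup\,(FP_m)_y.
\]
Hence this number is a constant $c$, independent of $m$ and $n$.

By Lemma \ref{lem:test} there are ring maps $R_x\to\End(P_n)$ and $R_y\to\End(Q_n)$.
They make $\Hom^i(FP_n,Q_n)$ and $\Hom^i(Q_n,FP_n)$ into modules of finite length over $R_x\otimes_{\mathbb{Z}}R_y$.
Write $\ell$ for the length over this ring, and set
\[
a_n=\sum_i\ell(\Hom^i(FP_n,Q_n))\,t^i,\qquad b_n=\sum_i\ell(\Hom^{-i}(Q_n,FP_n))\,t^i.
\]
The Laurent polynomial $b_n$ has order exactly $-c$.

Let $N=(F^{-1}Q_n)_x$, on which $R_y$ acts by $R_x$-linear endomorphisms.
Since $\sup N^\vee=c$, the complex $N$ is represented by finite free modules in degrees $\geq-c$.
So for $i<n-c$, the morphism $P_n\to k$ induces isomorphisms
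\[
\Ext^i_{R_x}(k,N)\cong\Hom^i(FP_n,Q_n),\qquad\Hom^{-i}(Q_n,FP_n)\cong\Ext^{-i}_{R_x}(N,k).
\]
These maps and the isomorphism of Lemma \ref{lem:kunneth} are natural in $N$, hence $R_y$-linear.
Taking $k$-duals preserves $\ell$.
It follows that
\[
a_n\equiv I_x\,b_n\pmod{t^{n-c}\,\mathbb{Z}[[t]]}.
\]

Now let $N'=(FP_n)_y^\vee$.
Then $\sup\,(N')^\vee=c$, and duality of perfect complexes gives
\[
\Hom^i(FP_n,Q_n)\cong\Ext^i_{R_y}((Q'_n)_y,N'),\qquad
\Hom^{-i}(Q_n,FP_n)\cong\Ext^{-i}_{R_y}(N',(Q'_n)_y).
\]
The preceding argument, run over $R_y$ with $Q'_n\to k'$, yields $a_n\equiv I_y\,b_n$ to the same order.
Thus $I_x\equiv I_y$ modulo $t^n$, for every $n$.
\end{proof}

\section{Almost closed points}

\begin{definition}
A point $\xi\in S$ is \textbf{almost closed} in $S$ if $(\cl{\xi}\cap S)\setminus\{\xi\}$ is a finite nonempty set of closed points of $S$.
\end{definition}

The next lemma combines two classical arguments, due to Bass \cite{Bas62} and to Artin and Tate \cite{AT51}.

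\begin{lemma}\label{lem:detect}
Let $x\in S$ and $d=\dl_x(X)$.
Then $S$ has a closed point of depth at least $d$, or an almost closed point of depth at least $d-1$.
\end{lemma}

\begin{proof}
We need two observations.

(a) \textit{For a prime $\fp$ of a Noetherian ring $A$, there is $g\notin\fp$ such that $\depth A_\fq>\depth A_\fp$ for all primes $\fq\supsetneq\fp$ with $g\notin\fq$.}
Choose $f_1,\dots,f_e\in\fp$ forming a maximal regular sequence on $A_\fp$.
Choose $g\notin\fp$ so that the sequence is regular on $A_g$, and so that all associated primes of $A_g/(f_1,\dots,f_e)$ are contained in $\fp A_g$.
Any element of $\fq\setminus\fp$ then extends the sequence in $A_\fq$.

(b) \textit{If $B$ is a Noetherian local domain of dimension $e\geq2$ and $0\neq g\in B$, there is a prime $\fq\not\ni g$ with $\dim B/\fq=e-1$.}
We may assume $g$ is a nonunit.
Extend it to a system of parameters $g,h,\dots$, and take $\fq\ni h$ with $\dim B/\fq=e-1$.
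Then $g\notin\fq$, since $\dim B/(g,h)=e-2$.

The case $d=0$ is trivial, so let $d\geq1$.
Let $A$ be the local ring of an \'etale chart at a point over $x$.
Start from a prime $\fp_0$ with $\dim A/\fp_0=d$.
Repeated use of (a) and (b) gives primes $\fp_0\subsetneq\dots\subsetneq\fp_{d-1}$ with $\dim A/\fp_i=d-i$ and $\depth A_{\fp_i}\geq i$.
The image of $\fp_{d-1}$ is a nonclosed point of $S$ of depth at least $d-1$.
Among all such points choose $\xi$ with minimal closure.

Apply (a) on a chart having exactly one point over $\xi$.
We obtain a nonempty open $O\subseteq\cl{\xi}$ whose points other than $\xi$ have depth at least $d$.
If one of these lies in $S$, it is closed in $S$ by minimality, and we are done.

Otherwise $Z=\cl{\xi}\setminus O$ contains $(\cl{\xi}\cap S)\setminus\{\xi\}$.
Suppose $S$ contains a chain $\xi\rightsquigarrow z'\rightsquigarrow z$ of distinct points.
Lift it to primes $\fp\subsetneq\fq'\subsetneq\fq$ in a chart $\Spec A'$, and let $B=(A'/\fp)_\fq$.
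The preimage of $Z$ in $\Spec B$ is a proper closed subset containing every nonzero prime.
As $\dim B\geq2$, this contradicts (b).
So there is no such chain.
Hence each point of $Z\cap S$ is closed in $S$, and is one of the finitely many generic points of $Z$.
That is, $\xi$ is almost closed.
\end{proof}

The following lemma is immediate when $\cl{\xi}$ is affine.
The proof below needs no separatedness or excellence hypothesis.

\begin{lemma}\label{lem:section}
Let $\xi$ be almost closed in $S$, and let $\cF$ be a coherent sheaf with support $\cl{\xi}$.
Then some element of $H^0(S,\cF)$ has nonzero germ at $\xi$.
\end{lemma}

\begin{proof}
Let $T$ be the reduced closed subspace on $\cl{\xi}$, and $K$ its function field.
Replace $\cF$ by the subsheaf killed by the ideal of $T$.
Then replace it by $\mathcal{J}^n\cF$ for $n\gg0$, where $\mathcal{J}\subseteq\cO_T$ is the annihilator of the torsion subsheaf.
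By the Artin--Rees lemma, $\cF$ is now a nonzero torsion-free sheaf on $T$.
Choose $0\neq v\in\cF_\xi$.

Let $U\to T$ be an \'etale surjection from an affine scheme.
Only finitely many points $u_j\in U$ lie over $(\cl{\xi}\cap S)\setminus\{\xi\}$.
Their local rings $(B_j,\fm_j)$ are reduced of dimension one.
The total ring of fractions of $B_j$ is a finite product of finite extensions of $K$.
By the Krull--Akizuki theorem, the normalization $\widetilde{B}_j$ is a finite product of semilocal Dedekind domains.
The maximal ideals of the $\widetilde{B}_j$ thus give finitely many nontrivial discrete valuations of $K$.
By weak approximation, some $f\in K^\times$ has positive value under all of them.

Then $f$ lies in the Jacobson radical of $\widetilde{B}_j$.
So $B_j[f]$ is finite over $B_j$, and $f$ lies in its Jacobson radical.
Hence for each $c$ we have $f^N\in\fm_j^cB_j[f]$ for $N\gg0$.
Let $\cF_j$ be the stalk of $\cF|_U$ at $u_j$.
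The $B_j$-module $(B_j[f]v+\cF_j)/\cF_j$ is finitely generated and torsion, so a power of $\fm_j$ kills it.
Therefore $f^Nv\in\cF_j$ for all $j$, once $N$ is large.

The rational section $f^Nv$ is thus regular on an open $U'\subseteq U$ containing all points over $S$.
Its two pullbacks to $U'\times_TU'$ agree generically, hence agree, as $\cF$ is torsion-free.
So it descends to an open subspace of $T$ containing $\cl{\xi}\cap S$.
This gives the required element.
\end{proof}

\begin{proposition}\label{prop:endo}
In the category $\cP(S)$:
\begin{enumerate}
\item Test objects at closed points of $S$ are endoartinian.
\item If $M$ is endoartinian and $N\in\Perf(X)$, then $M\Lo N$ is endoartinian.
\item The support of an endoartinian object contains no almost closed point of $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1).
For a test object $P$ at $x$, the group $\Hom(G,P)$ has finite length over $R_x$, which acts through $\End(P)$.
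See Lemma \ref{lem:test}.

We prove (2).
By \eqref{eq:hom}, $\Hom(G,M\Lo N)\cong\Hom(G\Lo N^\vee,M)$ as $\End(M)$-modules.
On the left, $\End(M)$ acts through $\End(M\Lo N)$.

We prove (3).
Suppose $M$ is endoartinian and $\xi\in\Supp(M)$ is almost closed in $S$.
Choose a perfect complex $G$ with support $\cl{\xi}$, and put $C=G^\vee\Lo M$.
By \eqref{eq:sup}, $C$ has support $\cl{\xi}$.
Let $j$ be the least integer such that $\cF=\mathcal{H}^j(C)$ is nonzero at $\xi$.
By Lemma \ref{lem:stalk}, $H^p(S,\mathcal{H}^q(C))=0$ for $p>0$ and $q<j$.
The hypercohomology spectral sequence therefore shows that the edge map
\[
\Hom_{\cP(S)}(G[-j],M)=H^j(S,C)\to H^0(S,\cF)
\]
is surjective.

By \eqref{eq:hom}, an element of $\End(M)$ is given by an endomorphism of $M|_V$ for some open $V\supseteq S$.
It acts $\cO_V$-linearly on $\cF|_V$, compatibly with the edge map.
Hence $H^0(S,\cF)$ is an Artinian $\End(M)$-module.
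Choose $x\neq\xi$ in $\cl{\xi}\cap S$, and let $\mathcal{I}$ be the ideal sheaf of $\cl{x}$.
The groups $H^0(S,\mathcal{I}^n\cF)$ form a descending chain of submodules, so they are constant from some $n$ on.
By Krull's intersection theorem, every element of $H^0(S,\mathcal{I}^n\cF)$ then has zero germ at $x$, and so also at $\xi$.
But $\mathcal{I}^n\cF$ has support $\cl{\xi}$, which contradicts Lemma \ref{lem:section}.
\end{proof}

\section{Invariants}\label{sec:invariants}

\begin{theorem}\label{thm:formula}
Let $S\subseteq|X|$ be stable under generization, and let $\cT=\cP(S)$.
Then
\[
\dim S=\sup\bigl(\Delta(\cT)\cup(1+\Delta(\cT/\cT^{\mathrm{art}}))\bigr).
\]
In particular, $\dim S$ depends only on the triangulated category $\cP(S)$.
\end{theorem}

\begin{proof}
Let $S'$ be the set of points of $S$ which lie in the support of no endoartinian object.
It is stable under generization.
By Proposition \ref{prop:endo}(2), the preimage of $\cT^{\mathrm{art}}$ in $\Perf(X)$ is a thick tensor ideal.
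The supports of its objects have union $|X|\setminus S'$.
Hence (P3) gives $\cT/\cT^{\mathrm{art}}\cong\cP(S')$.
By Corollary \ref{cor:delta}, the right-hand side of the formula is the supremum of the numbers
\[
\depth_x(X)\quad(x\text{ closed in }S),\qquad1+\depth_\xi(X)\quad(\xi\text{ closed in }S').
\]

By Proposition \ref{prop:endo}(1), a point $\xi\in S'$ specializes to some other point $x\in S$.
Then $1+\depth_\xi(X)\leq1+\dl_\xi(X)\leq\dl_x(X)$.
So the supremum is at most $\dim S$.

By Proposition \ref{prop:endo}(3), an almost closed point of $S$ lies in $S'$.
It is closed in $S'$, because $S'$ contains no closed point of $S$.
Lemma \ref{lem:detect} now shows that the supremum is at least $\dim S$.
\end{proof}

\begin{corollary}\label{cor:saturated}
Let $F\colon\Perf(Y_1)\to\Perf(Y_2)$ be an exact equivalence.
Let $\Sigma_i$ be a set of closed points of $Y_i$, for $i=1,2$.
Suppose that whenever $x$ and $y$ are linked, $x\in\Sigma_1$ holds exactly when $y\in\Sigma_2$.
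Then
\[
\sup_{x\in\Sigma_1}\dl_x(Y_1)=\sup_{y\in\Sigma_2}\dl_y(Y_2).
\]
\end{corollary}

\begin{proof}
Let $S_i$ be the set of generizations of points of $\Sigma_i$.
A closed set misses $S_i$ exactly when it misses $\Sigma_i$.
Suppose $\Supp(M)$ misses $\Sigma_1$, and let $Q$ be a test object at $y\in\Sigma_2$.
All closed points of $\Supp(F^{-1}Q)$ are linked to $y$, so they lie in $\Sigma_1$.
Hence $F^{-1}Q$ and $M$ have disjoint supports.
Thus $\Hom^*(Q,FM)=0$, that is, $y\notin\Supp(FM)$.
The same argument applies to $F^{-1}$, so $F$ induces an equivalence $\cP(S_1)\to\cP(S_2)$.
By Theorem \ref{thm:formula}, $\dim S_1=\dim S_2$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:reduce}, there is an exact equivalence $F\colon\Perf(Y_1)\to\Perf(Y_2)$.
Theorem \ref{thm:formula} with $S=|Y_i|$ gives $\dim Y_1=\dim Y_2$.
Part (1) follows from Theorem \ref{thm:bass}, since each closed point is linked to one on the other side.
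For (2), apply Corollary \ref{cor:saturated} to the sets of closed points with Bass series $I$.
Subtracting the order of $I$ and taking the supremum over $I$ gives the equality of defects.
The Cohen--Macaulay and Gorenstein properties can be checked at closed points, so (3) follows.

We prove (4).
Suppose $\Perf(X)=\cA\oplus\mathcal{B}$ is a direct sum of mutually orthogonal, strictly full triangulated subcategories.
A test object at a closed point $x$ has a nonzero summand in $\cA$ or in $\mathcal{B}$, and this summand is again a test object.
By Lemma \ref{lem:test}, $x$ cannot lie in the supports of both an object of $\cA$ and an object of $\mathcal{B}$.
So such supports are always disjoint.
Decomposing $\cO_X$, we find an open and closed subset such that $\cA$ consists of the objects supported on it, and $\mathcal{B}$ of those supported on its complement.
Conversely, each open and closed subset gives a decomposition.
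Hence $F$ induces an inclusion-preserving bijection between the open and closed subsets of $|Y_1|$ and $|Y_2|$, and restricts to equivalences between their categories of perfect complexes.
The connected components are the minimal nonempty such subsets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equi}]
Let $X$ be finitely presented over a field.
At a closed point $x$, the number $\dl_x(X)$ is the largest dimension of an irreducible component through $x$.
Each component has a closed point lying on no other, and this point can be taken regular if $X$ is reduced.
So a Cohen--Macaulay $X$ is equidimensional exactly when all its closed points have equal depth.
A reduced $X$ has a component of dimension $n$ exactly when $t^n$ is the Bass series at some closed point.
Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Fully faithful functors}

This section is independent of the preceding ones.
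We work over $\CC$, fix $d\geq2$, and put $V=H^0(\PP^d,\cO(1))$.
Pullbacks of line bundles are denoted by the same letter, and a sheaf is called \textbf{acyclic} if its cohomology vanishes in all degrees.

\begin{definition}
Line bundles $\cL_0,\dots,\cL_d$ on a quasi-projective scheme $Y$ form a \textbf{Beilinson sequence} if there are isomorphisms $\RG(Y,\cL_a^{-1}\otimes\cL_b)\cong\Sym^{b-a}V$ under which composition is multiplication.
The right side sits in degree $0$, and is zero for $b<a$.
\end{definition}

\begin{lemma}\label{lem:beilinson}
A Beilinson sequence on $Y$ gives a fully faithful integral transform $\Db(\PP^d)\to\Perf(Y)$ with perfect kernel.
\end{lemma}

\begin{proof}
Let $G=\bigoplus_{a=0}^d\cO(a)$, $\Lambda=\End(G)$, and $G'=\bigoplus_a\cL_a$.
The functor $\mathbf{R}\Hom(G,-)\Lo_\Lambda G'$ sends $G$ to $G'$, and induces an isomorphism $\Hom^*(G,G)\to\Hom^*(G',G')$.
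Since $G$ generates $\Db(\PP^d)$ as a thick subcategory \cite{Bei78}, this functor is fully faithful with values in $\Perf(Y)$.
Its kernel is $G^\vee\boxtimes^{\mathbf{L}}_\Lambda G'$.
This is perfect, because the directed algebra $\Lambda$ has a finite resolution by finitely generated projective bimodules.
\end{proof}

Fix a smooth cubic $E\subset\PP^2$ and a nontorsion line bundle $L$ of degree zero on $E$.
Call a bundle on $E$ \textbf{unipotent} if it is an iterated extension of copies of $\cO_E$.
Then
\begin{equation}\label{eq:acyclic}
\mathcal{U}\otimes L^j\text{ is acyclic whenever $\mathcal{U}$ is unipotent and }j\neq0.
\end{equation}
Let $0\to\cO_E\xrightarrow{u}\cV\xrightarrow{\tau}\cO_E\to0$ be a nonsplit extension, and put $\cV_m=\Sym^m\cV$.
By Atiyah \cite{Ati57}, $\cV_m$ is the indecomposable unipotent bundle of rank $m+1$, and $h^0(\cV_m)=h^1(\cV_m)=1$.
Thus $H^0(E,\cV_m)=\CC u^m$, and the surjection $\tau_m=\Sym^m\tau\colon\cV_m\to\cO_E$ is bijective on $H^1$.
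Consequently, multiplication $u\colon\cV_{m-1}\to\cV_m$ is zero on $H^1$.

\begin{proposition}\label{prop:fourfold}
Some normal quasi-projective fourfold with complete intersection singularities carries a Beilinson sequence.
\end{proposition}

\begin{proof}
Let $E^\natural$ be the relative spectrum over $E$ of $\Sym(\cV)/(u-1)=\varinjlim_u\cV_m$.
This $\mathbb{A}^1$-bundle is Serre's example of a nonaffine Stein surface, see \cite[\S VI.3]{Har70}.
By the above, $\RG(E^\natural,L^j)$ is $\CC$ for $j=0$ and vanishes otherwise.

Let $A$ be the homogeneous coordinate ring of a smooth curve in $\PP^d$ cut out by $d-1$ forms of degree $d+1$.
It is a two-dimensional normal complete intersection domain, and $A_j=\Sym^jV$ for $j\leq d$.
Set $Y=\Spec_{E^\natural}(\bigoplus_mA_m\otimes L^{-m})$.
Locally on $E^\natural$ this is a product with $\Spec A$, so it has the stated dimension and singularities.
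It is affine and of finite type over $E$, hence quasi-projective.
Finally $\RG(Y,L^j)=A_j$, compatibly with products.
So $\cO,L,\dots,L^d$ is a Beilinson sequence.
\end{proof}

The projective example is a union of two threefolds $X$ and $W$ along a thickening $Z$ of $E$.
From here on, $A$ is the homogeneous coordinate ring of a finite set $\Gamma\subset\PP^d$ lying on no hypersurface of degree $d$.
So $A$ is reduced, and again $A_j=\Sym^jV$ for $j\leq d$.
Define
\[
Z=\Spec_E\Bigl(\cO_E\oplus\bigoplus_{m=1}^dA_m\otimes L^{-m}\Bigr),
\]
where the second summand is an ideal of square zero.
By \eqref{eq:acyclic},
\begin{equation}\label{eq:Z}
\RG(Z,L^j)=A_j\otimes\RG(E,\cO_E)\qquad(|j|\leq d).
\end{equation}

\begin{lemma}\label{lem:X}
There are a reduced projective $E$-scheme $X$ of pure dimension $3$, a closed immersion $Z\to X$ over $E$, and a relatively ample effective Cartier divisor $H\subset X$ disjoint from $Z$, such that for $|j|\leq d$:
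\begin{enumerate}
\item $H^0(X,L^j(jH))\cong A_j$, compatibly with products;
\item $H^i(X,L^j(jH))\to H^i(Z,L^j)$ is bijective for all $i\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graded $\cO_E$-algebra $\cA'=\bigoplus_mA_m\otimes\cV_m\otimes L^{-m}$ is generated in degree one.
It is reduced, being a subalgebra of $A\otimes\Sym(\cV\otimes L^{-1})$.
Let $\cA\subseteq\cA'$ be obtained by replacing $\cV_m$ with $u\cV_{m-1}$ in the degrees $1\leq m\leq d$.
This is a subalgebra, generated in degrees at most $2d+1$.
Put $X=\Proj_E\cA[z]$ with $\deg z=1$, and let $H$ be defined by $z=0$.
Then $X$ is reduced and projective, and $X\setminus H=\Spec_E\cA$.

Since $\cA$ and $\cA'$ agree in large degrees, $X$ and $\Proj_E\cA'[z]$ agree away from their vertex sections.
Hence $H$ is a relatively ample Cartier divisor, with
\[
H\cong\Proj_E\cA'\cong\Gamma\times\Proj_E\Sym(\cV),\qquad\cO_H(H)\cong\cO(1)\otimes L^{-1}.
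\]
Also, $X$ has pure dimension $3$.

The derived pushforward of $\cO(n)$ to $E$ is a shift of a unipotent bundle.
By \eqref{eq:acyclic}, $\cO_H(nH)\otimes L^j$ is therefore acyclic for $n\neq j$.
So the inclusions $L^j(jH)\to L^j(nH)$ induce isomorphisms on cohomology for all $n\geq j$.
Passing to the colimit, and using \eqref{eq:acyclic} again,
\[
\RG(X,L^j(jH))\cong\RG(X\setminus H,L^j)\cong\RG(E,\cA_j\otimes L^j).
\]
Here $\cA_j\otimes L^j$ is $0$ for $j<0$, is $\cO_E$ for $j=0$, and is $A_j\otimes u\cV_{j-1}$ for $1\leq j\leq d$.
Its space of sections is $A_ju^j$, which proves (1).

Define a surjection $\cA\to\cO_Z$ as the identity in degree $0$, as $uf\mapsto\tau_{m-1}(f)$ in the degrees $1\leq m\leq d$, and as zero in higher degrees.
It is a map of algebras.
Indeed, a product of two elements of positive degree either has degree greater than $d$ or is divisible by $u^2$, so it maps to zero.
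This embeds $Z$ into $X\setminus H$, and the image is closed in $X$ as $Z$ is proper.
Part (2) follows from \eqref{eq:Z}, because $\tau_{j-1}$ is bijective on $H^1$.
\end{proof}

Choose $p_0\in E$, and define distinct points $p_0,\dots,p_d\in E$ by $\cO_E(p_a-p_0)\cong L^a$.
Let $B$ be the blowup of $\PP^2$ at these points, with exceptional curves $C_a$.
Identify $E$ with its strict transform.
Put $M_a=\cO_B(C_a-C_0)$, and fix isomorphisms $M_a|_E\cong L^a$.
For $a\neq b$, the bundle $\cO_B(C_b-C_a)$ is an extension of the acyclic sheaf $\cO_{C_b}(-1)$ by the acyclic sheaf $\cO_B(-C_a)$.
Hence
\begin{equation}\label{eq:B}
\RG(B,M_a^{-1}\otimes M_b)=\begin{cases}\CC&a=b,\\0&a\neq b.\end{cases}
\end{equation}

\begin{lemma}\label{lem:W}
There are a reduced projective $B$-scheme $W$ of pure dimension $3$, a closed immersion $Z\to W$ over $B$, a relatively ample effective Cartier divisor $D\subset W$ disjoint from $Z$, and line bundles $\cM_0,\dots,\cM_d$ on $W$ with $\cM_c|_Z\cong L^c$, such that for all $c$ and $e$:
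\begin{enumerate}
\item $H^i(W,\cM_c^{-1}\otimes\cM_e)=0$ for $i\geq1$;
\item $H^0(W,\cM_c^{-1}\otimes\cM_e)\to H^0(Z,L^{e-c})$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=(a,b,\lambda)$ run over the triples with $0\leq a<b\leq d$ and $\lambda$ in a fixed basis of $A_{b-a}$.
Put $N_\alpha=M_a^{-1}\otimes M_b$.
Let $P_\alpha\to B$ be the $\PP^1$-bundle compactifying the total space of $N_\alpha$, with zero section $B$ and section at infinity $D_\alpha$.
The tautological section $s_\alpha$ of $N_\alpha$ has divisor $B-D_\alpha$.
Moreover, $\omega_{P_\alpha/B}\cong\cO(-B-D_\alpha)$.

Let $W$ be the reduced union of the $P_\alpha$ inside their fiber product over $B$, each embedded by means of the zero sections of the other factors.
There is an exact sequence
\begin{equation}\label{eq:W}
0\to\bigoplus_\alpha\cO_{P_\alpha}(-B)\to\cO_W\to\cO_B\to0.
\end{equation}
Each $D_\alpha$ is Cartier on $W$, and $D=\sum_\alpha D_\alpha$ is ample over $B$.
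Let $D_c$ be the sum of those $D_\alpha$ for which the middle entry of $\alpha$ is $c$, and set $\cM_c=M_c(D_c)$.

Fix $\alpha=(a,b,\lambda)$, and consider $\mathcal{K}=\cO_{P_\alpha}(-B)\otimes\cM_c^{-1}\otimes\cM_e$.
There are three cases.
\begin{itemize}
\item If both or neither of $c$ and $e$ equal $b$, then $\mathcal{K}$ has degree $-1$ on the fibers, so it is acyclic.
\item If $c=b\neq e$, then $\mathcal{K}\cong\omega_{P_\alpha/B}\otimes M_b^{-1}\otimes M_e$.
This is acyclic by \eqref{eq:B}.
\item If $e=b\neq c$, then $\mathcal{K}\cong N_\alpha^{-1}\otimes M_c^{-1}\otimes M_b\cong M_c^{-1}\otimes M_a$.
By \eqref{eq:B} this is acyclic unless $c=a$, in which case its only cohomology is $\CC s_\alpha$ in degree $0$.
\end{itemize}
Together with \eqref{eq:B} and \eqref{eq:W}, this proves (1).
It also shows that $H^0(W,\cM_c^{-1}\otimes\cM_e)$ is zero for $c>e$, is $\CC$ for $c=e$, and has the sections $s_{(c,e,\lambda)}$ as a basis for $c<e$.

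Now $W\setminus D$ is the relative spectrum of $\cO_B\oplus\bigoplus_\alpha\bigoplus_{n\geq1}N_\alpha^{-n}$, where summands with different $\alpha$ multiply to zero.
Map this algebra to $\cO_Z$ as follows.
Restrict to $E$, kill the summands with $n\geq2$, and send $N_\alpha^{-1}|_E\cong L^{a-b}$ to $\lambda\otimes L^{a-b}$.
This is a surjection of algebras, so it embeds $Z$ into $W\setminus D$, with closed image in $W$.
We have $\cM_c|_Z\cong L^c$, and $s_{(c,e,\lambda)}$ restricts to $\lambda\in A_{e-c}=H^0(Z,L^{e-c})$.
By \eqref{eq:Z}, this proves (2).
\end{proof}

\begin{proposition}\label{prop:threefold}
Some reduced projective scheme of pure dimension $3$ carries a Beilinson sequence.
\end{proposition}

\begin{proof}
Let $Y$ be the pushout of the closed immersions $Z\to X$ and $Z\to W$.
It is a scheme with an exact sequence
\begin{equation}\label{eq:MV}
0\to\cO_Y\to\cO_X\oplus\cO_W\to\cO_Z\to0,
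\end{equation}
and line bundles on $X$ and $W$ glue to $Y$ along any isomorphism over $Z$, see \cite{Fer03}.
The scheme $Y$ is the union of its closed subschemes $X$ and $W$, and is reduced, proper, and of pure dimension $3$.
For a sufficiently ample line bundle $N$ on $B$, both $\cO_X(H)\otimes N|_E$ and $\cO_W(D)\otimes N$ are ample.
They agree on $Z$, so $Y$ is projective.

Let $\cL_a$ be glued from $L^a(aH)$ on $X$ and $\cM_a$ on $W$.
Tensor \eqref{eq:MV} with $\cL_a^{-1}\otimes\cL_b$ and take cohomology.
In degree zero, restriction from $W$ to $Z$ is bijective.
In positive degrees, $W$ has no cohomology and restriction from $X$ to $Z$ is bijective.
See Lemmas \ref{lem:X} and \ref{lem:W}.
Hence $\cL_a^{-1}\otimes\cL_b$ has no higher cohomology on $Y$.
Restriction to $X$ identifies its global sections with $A_{b-a}=\Sym^{b-a}V$, and this respects products.
\end{proof}

The last statement extends to singular surfaces an obstruction of Belmans and Raedschelders \cite{BR15}.

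\begin{proposition}\label{prop:surface}
Let $d\geq3$, and let $Y$ be a proper $\CC$-scheme of dimension at most $2$.
There is no fully faithful exact $\CC$-linear functor $\Db(\PP^d)\to\Perf(Y)$.
\end{proposition}

\begin{proof}
Suppose there is one.
The images of $\cO,\dots,\cO(3)$ are indecomposable, and are joined by nonzero morphisms.
So they live on a single connected component, and we may assume $Y$ is connected.
A perfect complex $M$ then has a constant rank $r(M)$.

By d\'evissage and resolution of singularities, $[\cO_Y]\in G_0(Y)$ is an integral combination of classes $[\mathbf{R}f_*\cO_{Y'}]$, where $f\colon Y'\to Y$ and $Y'$ is smooth, projective, and connected of dimension at most $2$.
Apply the projection formula, and Riemann--Roch on each $Y'$.
This gives a homomorphism $\delta\colon K_0(\Perf(Y))\to\mathbb{Q}$ such that the Euler form satisfies
\[
\chi(M,N)-\chi(N,M)=r(M)\delta(N)-r(N)\delta(M).
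\]
So this alternating form has rank at most $2$.
However, with $h_j=\binom{d+j}{j}$, its Pfaffian on the images of $\cO,\dots,\cO(3)$ is
\[
h_1^2-h_2^2+h_1h_3=\tfrac{1}{12}(d+1)^2\bigl(12-d(d+2)\bigr)\neq0.
\]
This is a contradiction.
\end{proof}

\end{document}
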